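\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf\Large A necessary and sufficient moment condition for the throughput
of a large closed Generalised Jackson Network to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a closed Generalised Jackson Network with $N$ single-server stations,
$\rho N$ customers, a symmetric routing matrix and i.i.d.\ service times with a
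finite mean. We ask for which distributions of the service time $\sigma$ the
throughput per station stays bounded away from zero as the network grows.

We answer this for all homogeneous families of networks, and in particular for all
vertex-transitive ones. The necessary and sufficient condition is that
$\E[\sigma r(\sigma)]$ stays bounded, where $1/r$ is a return probability of the
routing chain. On the $d$-dimensional torus it reads $\E\sigma^{3/2}<\infty$ for
$d=1$, $\E[\sigma^2/\log(e+\sigma)]<\infty$ for $d=2$, and $\E\sigma^2<\infty$ for
$d\ge3$. A finite variance is sufficient for every symmetric routing matrix. For
regularly varying tails with an index below the critical one, we also find the order
of the throughput on tori and expanders. It is set by single big service times.
\end{abstract}

\begin{quotation}
\noindent{\bf Keywords:} Closed Generalised Jackson Network, Throughput Scalability,
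Heavy Tails, Condensation, Single Big Jump, Obstacle Problem

\smallskip
\noindent{\it MSC (2020):} 60K25, 60K35, 90B22
\end{quotation}

\tableofcontents

\section{Introduction}

Gordon and Newell \cite{GN} found the stationary distribution of a closed network of
exponential servers in 1967. Consider $N$ unit-rate stations, $M$ customers and a
doubly stochastic routing matrix. Their formula shows that each station then
completes $M/(M+N-1)$ services per unit of time, whatever the shape of the network.
So a network with a fixed number of customers per station can be made arbitrarily
large while its throughput per station stays bounded away from zero.

With general service times there is no such formula, and one long service may stop a
large part of the network. Whether the throughput survives as the network grows is
known as the problem of \emph{throughput scalability}. It has been studied for
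networks with deterministic routing, where departure times are last-passage times.
Martin \cite{Martin} proved that a long tandem with blocking is scalable if
$\int_0^\infty\Prob(\sigma>x)^{1/2}dx<\infty$, where $\sigma$ is a service time. A
finite variance is necessary there. Ganguly, Ginsburg and Nam \cite{GGN} showed that a
finite variance does not imply linear growth of last-passage times. For fork-join
networks with regularly varying service times, Zeng, Tan and Xia \cite{ZTX} obtained
a necessary condition and a sufficient condition in terms of two dimensions of the
graph.

Much less is known for Jackson-type networks, where the routing is random and there is
no last-passage representation. The case that has been analysed is the complete graph,
in connection with the Poisson Hypothesis. Stolyar \cite{Stolyar} treated
deterministic service times, Karpelevich and Rybko \cite{KR} found the mean-field
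limit, and Rybko and Shlosman \cite{RS} proved its relaxation assuming, among other
things, a finite moment of order $2+\delta$. These methods rely on the permutation
symmetry of the stations. We mention also two related topics. Malyshev and Yakovlev
\cite{MY} studied condensation in large closed exponential networks with unequal
loads. In the physics literature, Concannon and Blythe \cite{CB} found condensation in
an exclusion process whose clocks have an infinite variance. We know of no earlier
necessary and sufficient condition for scalability of a Jackson-type network with
general service times, even on the complete graph or on a ring.

In this paper we give such a condition for networks with symmetric routing
(Theorem~\ref{th:main}). It requires no regularity of the service time distribution
and no symmetry between the stations beyond the comparability of their return
probabilities. Two features distinguish the answer from that for deterministic
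routing. First, a finite variance is always sufficient. Second, it is not necessary
when the routing chain is recurrent in the limit: on a ring the critical moment is
$3/2$. For regularly varying tails below the critical index we also find the rate at
which the throughput vanishes (Theorem~\ref{th:rv}).

Several ingredients of the proofs are known. Monotonicity in the service times is due
to Shanthikumar and Yao \cite{SY}; see also Baccelli and Foss \cite{BF}, where
constructions based on stations and on customers are both used. We treat a long
service as a frozen station of a fluid network, as was done for a fixed open network
in \cite{BFL,FMY}. Our Lyapunov function starts from the discrete $H^{-1}$ norm, which
on the complete graph is the usual quadratic potential (see e.g.\ \cite{LS}). We
combine it with an obstacle problem of the kind that describes fluid networks
\cite{CM} and the divisible sandpile \cite{LP}. This combination, and the estimate
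over all scales in Section~\ref{sec:scales}, are the new steps.

Section~\ref{sec:model} contains the model and the results. In
Section~\ref{sec:aux} we collect auxiliary facts and outline the argument. The lower
bound for the throughput is proved in Section~\ref{sec:lower} and the upper bounds in
Section~\ref{sec:upper}. Section~\ref{sec:completion} finishes the proofs and gives
examples, and Section~\ref{sec:further} lists what remains open. The Appendix contains
the estimates for random walks that the examples need.

{\bf Notation.} We write $\ip{f}{g}=\sum_kf_kg_k$, and inequalities between vectors
are coordinatewise. The vector of ones is $\one$, the $k$th unit vector is $e_k$, and
$\one\{\cdot\}$ is an indicator. For a distribution function $F$ we put $\Fb=1-F$.
The relation $f\asymp g$ means that $f/g$ lies between two positive constants that do
not depend on the size of the network.

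\section{The model and the main results}\label{sec:model}

There are $N\ge2$ stations and $M\ge1$ customers, and $\rho=M/N$ is the
\emph{density}. Each station has one server and an unlimited waiting room, and serves
customers in the order of their arrival. The service times are i.i.d.\ copies of a
random variable $\sigma>0$ with distribution function $F$ and $\E\sigma=1$. After a
service at station $k$, a customer moves to station $l$ with probability $P(k,l)$,
independently of everything else. The matrix $P$ is irreducible, stochastic and
\emph{symmetric}. At time $0$ the customers are placed arbitrarily, and each non-empty
station begins a new service. Simultaneous events are handled in the order of the
station numbers.

Let $S(t)$ be the number of services completed in the network by time $t$. The lower
and upper \emph{throughputs per station} are
\[
\theta_-=\liminf_{t\to\infty}\frac{\E S(t)}{Nt},\qquad
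\theta_+=\limsup_{t\to\infty}\frac{\E S(t)}{Nt}.
\]
Our bounds apply to both, so we need no ergodicity assumptions. The elementary renewal
theorem, applied to the service times of each server and of each customer, gives
\begin{equation}\label{eq:trivial}
\theta_+\le\min(1,\rho).
\end{equation}

Put $L=I-P$ and, for $z\ge0$,
\begin{equation}\label{eq:U}
U_z=(I+zL)^{-1}=\frac1{1+z}\sum_{j\ge0}\Big(\frac z{1+z}\Big)^jP^j,\qquad
r_k(z)=\frac1{U_z(k,k)} .
\end{equation}
Thus $1/r_k(z)$ is the probability that the routing chain, started at $k$, is at $k$
after a geometric number of steps with mean $z$. One may think of $r_k(z)$ as the
number of stations that the chain explores in $z$ steps. Let
\[
r^+(z)=\max_kr_k(z),\qquad r^-(z)=\min_kr_k(z),\qquad
\Gamma^\pm=\E[\sigma r^\pm(\sigma)].
\]
A sequence of networks is \emph{homogeneous} if $r^+(z)/r^-(z)$ is bounded uniformly
in $z$ and along the sequence. For vertex-transitive routing we have $r^+=r^-$.
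Whenever we consider a sequence of networks, $F$ is fixed and the densities lie in a
compact subset of $(0,\infty)$.

Our main result is the following.

\begin{theorem}\label{th:main}
Let $h>0$ be such that $F(h)\le1/20$. There is an absolute constant $C$ such that, for
every network,
\begin{equation}\label{eq:main}
\frac{\rho}{4\rho+6}\,\min\Big(\rho,\frac1{4\Gamma^+}\Big)
\ \le\ \theta_-\ \le\ \theta_+\ \le\
C\Big(\frac{\rho^2}{h\,\Gamma^-}\Big)^{1/3}.
\end{equation}
Consequently, along a homogeneous sequence of networks, $\theta_-$ is bounded away
from zero if and only if $\Gamma^+$ is bounded, and $\theta_+\to0$ if and only if
$\Gamma^+\to\infty$.
\end{theorem}

By the \emph{$d$-dimensional torus} we mean the network in which $P$ is the simple
random walk on $(\mathbb Z/q\mathbb Z)^d$, $q\ge3$. A sequence of \emph{expanders} is
one in which the smallest positive eigenvalue of $L$ is bounded away from zero.
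Complete graphs are an example.

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] If $\E\sigma^2<\infty$, then $\theta_-$ is bounded away from zero along
every sequence of networks with symmetric routing.
\item[(ii)] On the $d$-dimensional tori, $\theta_-$ is bounded away from zero as
$N\to\infty$ if
\[
\E\sigma^{3/2}<\infty\ \ (d=1),\qquad
\E\frac{\sigma^2}{\log(e+\sigma)}<\infty\ \ (d=2),\qquad
\E\sigma^2<\infty\ \ (d\ge3).
\]
Otherwise $\theta_+\to0$.
\item[(iii)] On expanders, $\theta_+\to0$ as $N\to\infty$ if $\E\sigma^2=\infty$.
\end{itemize}
\end{corollary}

\begin{remark}
A vanishing throughput means that the customers condense. The total busy time of the
servers in $[0,t]$ is at most the total length of the services started by time $t$.
By Wald's identity the latter has mean at most $\E S(t)+N$. So the long-run mean
fraction of non-empty stations is at most $\theta_+$, and the long-run mean fraction of
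customers who are in queues of length at most $\ell$ is at most $\ell\theta_+/\rho$.
\end{remark}

The two bounds in \eqref{eq:main} involve different powers of $\Gamma^\pm$. For
regularly varying tails we can find the true order. Let $\E_k\tau_l$ be the mean
number of steps that the routing chain needs to reach $l$ from $k$, and let
$b(y)=\inf\{x:\Fb(x)\le1/y\}$.

\begin{theorem}\label{th:rv}
Let $\Fb$ be regularly varying with index $-\alpha$, where $1<\alpha<2$. Consider a
sequence of networks with $N\to\infty$, and numbers $H=H_N\ge\max_{k,l}\E_k\tau_l$.
Assume that, for some constants $A$ and $\beta\in(\alpha-1,1]$,
\begin{equation}\label{eq:growth}
r^+(z)\le AN(z/H)^\beta\quad\text{for all }z\ge1.
\end{equation}
Then
\[
\theta_-\asymp\theta_+\asymp\frac{H}{b(NH)} .
\]
\end{theorem}

Section~\ref{sec:examples} shows that this covers tori and expanders for every
$\alpha$ between $1$ and the critical index.

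\section{Auxiliary constructions and properties, and an outline of the proof}
\label{sec:aux}

\subsection{Two constructions of the network}\label{sec:constr}

In the \emph{station-based} construction, the $j$th service at station $k$ has length
$\sigma_{k,j}$ and sends its customer to station $\alpha_{k,j}$. All these variables
are independent. The following monotonicity property is known \cite{SY,BF}, and we
include its short proof.

\begin{lemma}\label{lem:mono}
Keep the initial queues and the variables $\alpha_{k,j}$, and replace each
$\sigma_{k,j}$ by $\sigma'_{k,j}\ge\sigma_{k,j}$. Then no service is completed earlier
than before.
\end{lemma}

\begin{proof}
The completion times satisfy $d_{k,j}=\max(d_{k,j-1},a_{k,j})+\sigma_{k,j}$, where
$d_{k,0}=0$. Here $a_{k,j}$ is the $j$th smallest element of the list that contains a
zero for each customer initially at $k$ and all the $d_{l,i}$ with $\alpha_{l,i}=k$.
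Go through the completions of the primed network in chronological order. Completion
$(k,j)$ comes strictly after $(k,j-1)$ and after those that produce the first $j$
arrivals at $k$. By induction, all of these occur no later in the original network.
Hence $a_{k,j}\le a'_{k,j}$ and $d_{k,j}\le d'_{k,j}$.
\end{proof}

In the \emph{customer-based} construction, customer $i$ follows a Markov chain
$(Y^i_m)_{m\ge0}$ with transition matrix $P$. The services in the whole network are
numbered in the order in which they start, and the $j$th has length $\xi_j$. The $M$
routes and the i.i.d.\ sequence $(\xi_j)$ are mutually independent. Both constructions
give the same law to the queue length process.

We call the stay of customer $i$ at $Y^i_m$ the \emph{visit} $(i,m)$. It begins at
time $T^i_m$ and ends at time $T^i_{m+1}$, with $T^i_0=0$. Let $\nu_i(t)$ be the number
of visits that customer $i$ has completed by time $t$, so that $S(t)=\sum_i\nu_i(t)$.
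Let $\mathcal F_j$ be generated by all the routes and by $\xi_1,\dots,\xi_j$. Since
service times are strictly positive, two properties hold.

\medskip\noindent{\bf (P1)} The station and the starting time $u_j$ of the $j$th
service are $\mathcal F_{j-1}$-measurable. So are the events $\{T^i_m\le u_j\}$ and
the variables $\min(T^i_m,u_j)$. The length $\xi_j$ is independent of
$\mathcal F_{j-1}$.

\medskip\noindent{\bf (P2)} The time $T^i_m$ is a function of $(\xi_j)$, of the routes
of the other customers and of $Y^i_0,\dots,Y^i_{m-1}$.

\subsection{Properties of the routing chain}

Let $G$ be the symmetric matrix with $G\one=0$ and $GLf=f-N^{-1}\ip{\one}{f}\one$ for
all $f$. It is positive definite on the vectors with zero sum. We write
$\|f\|_G^2=\ip f{Gf}$, so that $\|Lf\|_G^2=\ip f{Lf}$.

\begin{lemma}\label{lem:r}
Each of the functions $r=r_k,r^+,r^-$ is non-decreasing and satisfies
\begin{equation}\label{eq:rprop}
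1\le r(z)\le\min(N,1+z),\qquad r(cz)\le c\,r(z)\quad\text{for }c\ge1.
\end{equation}
Further, for every station $k$ and every integer $n\ge1$,
\begin{equation}\label{eq:green}
\sum_{j=0}^nP^j(k,k)\le\frac{6n}{r^-(n)} .
\end{equation}
\end{lemma}

\begin{proof}
By the spectral theorem, $U_z(k,k)=\sum_jw_j/(1+z\omega_j)$. Here $\omega_j\ge0$ are
the eigenvalues of $L$, the weights $w_j\ge0$ sum to one, and the zero eigenvalue has
weight $1/N$. This gives all the claims about $r$ except $r(z)\le1+z$, which follows
from the term $j=0$ in \eqref{eq:U}. Finally, $(n/(1+n))^j\ge e^{-1}$ for $j\le n$, so
the sum in \eqref{eq:green} is at most $e(1+n)U_n(k,k)$.
\end{proof}

\subsection{The padded network}\label{sec:padded}

Fix $\lambda>0$. The \emph{padded network} has the same routing and initial queues as
the original one, and its service times are $\lambda\sigma_{k,j}+\eta_{k,j}$. The
$\eta_{k,j}$ are independent exponential variables with mean one. Let
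$\widetilde S(t)$ count its completions. By Lemma~\ref{lem:mono},
\begin{equation}\label{eq:compare}
S(t/\lambda)\ge\widetilde S(t).
\end{equation}

We let each padded service consist of a \emph{delay} of length $\lambda\sigma_{k,j}$
followed by the exponential phase. Let $Q_k$ be the number of customers at station
$k$, and let $R_k$ be the remaining delay there, with $R_k=0$ if there is none. A
station is \emph{idle} if $Q_k=0$, \emph{delayed} if $R_k>0$, and \emph{active}
otherwise. The pair $(Q,R)$ is a Markov process. Positive coordinates of $R$ decrease
at unit rate, and each active station completes a service at rate one.

\subsection{Outline of the proof}

Here is a heuristic explanation of the criterion. Suppose that the throughput and the
density are of order one. A service of length $x$ freezes its station while the
customers nearby make about $x$ steps each. It therefore collects about $r(x)$
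customers and holds them for a time of order $x$. The number of customers held per
station is then of order $\E[\sigma r(\sigma)]$, and this cannot exceed $\rho$.

The difficulty is that long services of many different sizes are in progress at once,
and they interact. For the lower bound we account for all of them together by an
obstacle problem. Its value turns out to be a Lyapunov function for the padded network.
For the upper bound we follow one customer. If the throughput is positive, most
stretches of its route are covered quickly. On the other hand, many services start at
the stations of such a stretch shortly before the customer leaves them, and one big
value among these would make the stretch slow. Summing over the lengths of the
stretches bounds $\Gamma^-$.

\section{Lower bound for the throughput}\label{sec:lower}

We prove the following statement, which is more precise than the first inequality in
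\eqref{eq:main}.

\begin{proposition}\label{pr:lower}
If $\lambda>0$ is such that
\begin{equation}\label{eq:kappa}
\kappa:=\E\big[\lambda\sigma\,r^+(\lambda\sigma/\rho)\big]\le\frac14,
\end{equation}
then $\theta_-\ge\lambda\rho/(4\rho+6)$.
\end{proposition}

\subsection{An obstacle problem}

For vectors $Q\ge0$ with $\ip\one Q=M$, $R\ge0$ and $\varphi\in\mathbb R^N$, define
\[
\Psi(Q,\varphi)=\|Q-\rho\one+L\varphi\|_G^2+2\rho\ip\one\varphi,\qquad
\Phi(Q,R)=\min_{\varphi\ge R}\Psi(Q,\varphi).
\]
The minimum is attained because $\Psi(Q,\varphi)\ge2\rho\ip\one\varphi$ and
$\varphi\ge0$. The minimiser is unique: by strict convexity two minimisers have the
same $L\varphi$, so they differ by a constant, and the linear term forces this
constant to be zero. Taking $\varphi$ constant, we get
\begin{equation}\label{eq:Phibound}
0\le\Phi(Q,R)\le\|Q-\rho\one\|_G^2+2M\max_kR_k.
\end{equation}

From now on, $\varphi$ denotes the minimiser, and we put $\mu=Q+L\varphi$. In fluid
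terms, $\varphi_k$ is the number of services by which the current delays will set
station $k$ back, and $\mu$ is the resulting distribution of the customers. The vector
$\mu-\rho\one$ has zero sum. Expanding the square therefore gives, for any $\delta$
with zero sum and any $\psi$,
\begin{equation}\label{eq:expand}
\Psi(Q+\delta,\varphi+\psi)=\Phi(Q,R)+2\ip{\mu-\rho\one}{G\delta}+2\ip\mu\psi
+\|\delta+L\psi\|_G^2 .
\end{equation}

\begin{lemma}\label{lem:obstacle}
\begin{itemize}
\item[(i)] We have $\mu\ge0$ and $\ip\one\mu=M$, and $\mu_k=0$ whenever
$\varphi_k>R_k$.
\item[(ii)] If $Q_k=R_k=0$, then $\mu_k=0$.
\item[(iii)] For every $R'\ge0$, we have $\Phi(Q,R')\ge\Phi(Q,R)+2\ip\mu{R'-R}$.
In particular, $\Phi(Q,\cdot)$ is Lipschitz.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\delta=0$ and $\psi=\varepsilon e_k$ in \eqref{eq:expand}. The vector
$\varphi+\psi$ is admissible for every $\varepsilon>0$, and also for small
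$\varepsilon<0$ if $\varphi_k>R_k$. This gives the claims about $\mu_k$. The sum is $M$
because $L\varphi$ has zero sum.

(ii) If $\varphi_k>0$, use (i). If $\varphi_k=0$, then
$\mu_k=-\sum_lP(k,l)\varphi_l\le0$, and again (i) gives $\mu_k=0$.

(iii) By (i), $\ip\mu\varphi=\ip\mu R$. So for $\varphi'\ge R'$, formula
\eqref{eq:expand} gives
\[
\Psi(Q,\varphi')-\Phi(Q,R)\ge2\ip\mu{\varphi'-\varphi}\ge2\ip\mu{R'-R}.
\]
Exchanging $R$ and $R'$, we get $|\Phi(Q,R')-\Phi(Q,R)|\le2M\max_k|R'_k-R_k|$.
\end{proof}

To bound the effect of a new delay of length $s>0$ at station $k$, we use the vector
\[
\psi_k^s=s\,r_k(z)\,U_ze_k,\qquad z=s/\rho .
\]

\begin{lemma}\label{lem:test}
We have $\psi_k^s\ge se_k$, and
\[
\sum_k\psi_k^s\le s\,r^+(s/\rho)\,\one,\qquad
\|L\psi_k^s\|_G^2\le\rho s\,r^+(s/\rho).
\]
\end{lemma}

\begin{proof}
The first two inequalities hold because $U_z$ is a stochastic matrix and
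$r_k(z)U_z(k,k)=1$. For the third,
\[
\ip{\psi_k^s}{L\psi_k^s}\le z^{-1}\ip{\psi_k^s}{(I+zL)\psi_k^s}
=z^{-1}s^2r_k(z)^2U_z(k,k)=\rho s\,r_k(z).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pr:lower}}

We estimate the drift of $\Phi(Q(t),R(t))$ in the padded network.

\medskip\noindent{\bf Step 1: between completions.} Here $Q$ is constant and $R$ is
piecewise linear, so $\Phi$ is a Lipschitz function of time. Apply
Lemma~\ref{lem:obstacle}(iii) to small time increments of both signs. It shows that,
at almost every time,
\begin{equation}\label{eq:flow}
\frac{d\Phi}{dt}=-2\sum_{k\text{ delayed}}\mu_k .
\end{equation}

\medskip\noindent{\bf Step 2: at a completion.} Suppose that an active station $k$
completes a service and sends the customer to $l$. Then $Q$ changes by
$\delta=e_l-e_k$. At most two new services start, one at $k$ and one at $l$. So the new
vector of delays is at most $R+se_k+s'e_l$, where $s$ and $s'$ are fresh copies of
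$\lambda\sigma$. Hence $\varphi+\psi_k^s+\psi_l^{s'}$ is admissible in the new state.
By \eqref{eq:expand}, the jump of $\Phi$ is at most
\begin{equation}\label{eq:jump}
2\ip{\mu-\rho\one}{G\delta}+2\ip\mu{\psi_k^s+\psi_l^{s'}}
+3\big(\|\delta\|_G^2+\|L\psi_k^s\|_G^2+\|L\psi_l^{s'}\|_G^2\big).
\end{equation}
We average the three terms over $l$, $s$ and $s'$, and then sum over the active
stations $k$.

By the symmetry of $P$, the mean of $\delta$ is $-Le_k$. So the mean of the first term
is $-2(\mu_k-\rho)$.

The second term is non-negative, so we may extend the sum to all $k$. Since $P$ is
doubly stochastic, Lemma~\ref{lem:test} bounds this sum by
$4\ip\mu{\sum_k\E\psi_k^s}\le4\kappa M$.

By the same lemma, the mean of the third term is at most $3\gamma_k+6\rho\kappa$, where
\begin{equation}\label{eq:gamma}
\gamma_k=\sum_lP(k,l)\|e_l-e_k\|_G^2,\qquad
\sum_k\gamma_k=2\operatorname{tr}(LG)=2(N-1).
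\end{equation}

\medskip\noindent{\bf Step 3: the total drift.} By Lemma~\ref{lem:obstacle}(i) and
(ii), the sum of $\mu_k$ over the delayed and the active stations equals $M$. Adding
\eqref{eq:flow} to the result of Step 2 and using $\kappa\le1/4$, we bound the drift by
\[
-2M+4\kappa M+\sum_{k\text{ active}}(2\rho+6\rho\kappa+3\gamma_k)
\ \le\ -M+\sum_{k\text{ active}}(4\rho+3\gamma_k).
\]
Let $D_k(t)$ be the number of completions at $k$ by time $t$. Its mean equals the mean
time for which $k$ is active in $[0,t]$. Jumps occur at rate at most $N$, and the
absolute value of \eqref{eq:jump} is at most a constant times $1+s+s'$. So we may take
expectations. By \eqref{eq:Phibound}, $\Phi$ is non-negative and its initial value has
a finite mean. We obtain
\begin{equation}\label{eq:integrated}
Mt\le\E\Phi(Q(0),R(0))+\sum_k(4\rho+3\gamma_k)\,\E D_k(t).
\end{equation}

The balance of arrivals and departures gives $\E Q(t)=Q(0)-L\,\E D(t)$. Multiplying by
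$G$, we see that $\E D_k(t)-\E\widetilde S(t)/N$ is bounded in $t$. Then
\eqref{eq:gamma} and \eqref{eq:integrated} imply
\[
\liminf_{t\to\infty}\frac{\E\widetilde S(t)}{Nt}\ge\frac M{4M+6N}=\frac\rho{4\rho+6}.
\]
Together with \eqref{eq:compare}, this proves the proposition. \qed

\section{Upper bounds based on big service times}\label{sec:upper}

Throughout this section we use the customer-based construction.

\subsection{Big service times of all sizes}\label{sec:scales}

\begin{proposition}\label{pr:upper}
Let $F(h)\le1/20$ and $\theta=\theta_+>0$. Then, with an absolute constant $C_1$,
\[
\E\Big[\sigma\,r^-\Big(\frac{\theta\sigma}{40\rho}\Big)\Big]
\le2+\frac{C_1\rho}{h\theta^2}.
\]
\end{proposition}

Put $a=40\rho/\theta$. Fix a power of two $n_0$ and the set of scales
$\mathcal D=\{1,2,4,\dots,n_0\}$. Let $t\to\infty$ along a sequence on which
$\E S(t)/(Nt)\to\theta$. We omit the superscript $i$ when the customer is clear.

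A visit $(i,m)$ is \emph{inner} if $n_0\le m\le\nu_i(t)-n_0$. There are at least
$S(t)-2n_0M$ inner visits. A visit with $m\ge n_0$ is \emph{slow} if
\[
T_{m+n}-T_{m-n}>an\quad\text{for some }n\in\mathcal D .
\]
Consider a service that starts at time $u$ at station $y$. We call it
\emph{$n$-visible} from the visit $(i,m)$ if, for some $m'\in\{m,\dots,m+n-1\}$,
\[
Y_{m'}=y\quad\text{and}\quad T_{m-n}\le u<T_{m'+1}.
\]
Let $Z_n(i,m)$ be the number of such services. Station $y$ completes the service of
customer $i$ at time $T_{m'+1}$, so every service that starts there earlier has ended
by then. Therefore
\begin{equation}\label{eq:visible}
\text{an $n$-visible service has length at most }T_{m+n}-T_{m-n}.
\end{equation}

The next two lemmas bound the following quantity from above and from below:
\[
V_n(t)=\E\sum_{(i,m)\text{ inner and not slow}}Z_n(i,m).
\]

\begin{lemma}\label{lem:comp}
Let $p_n=\Prob(an<\sigma\le2an)$. Then
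$\sum_{n\in\mathcal D}p_nV_n(t)\le\E S(t)+M$.
\end{lemma}

\begin{proof}
Fix $i$ and $m\ge n_0$. Let $\chi_{j,n}$ be the indicator of the event that the $j$th
service is $n$-visible from $(i,m)$ and $T_{m-n_0}\le t$. Visibility implies
$T_{m-n_0}\le u_j$, so $\chi_{j,n}$ is $\mathcal F_{j-1}$-measurable by (P1). Put
\[
\zeta_j=\sum_{n\in\mathcal D}\chi_{j,n}\one\{an<\xi_j\le2an\},\qquad
J=\inf\{j:\zeta_j=1\}.
\]
The intervals $(an,2an]$ are disjoint, so $\zeta_j\in\{0,1\}$. The event $\{j\le J\}$
belongs to $\mathcal F_{j-1}$. Hence
\[
\E\sum_{j\le J}\sum_{n\in\mathcal D}p_n\chi_{j,n}=\E\sum_{j\le J}\zeta_j
=\Prob(J<\infty)\le\Prob(T_{m-n_0}\le t).
\]
If the visit is not slow, then $J=\infty$ by \eqref{eq:visible}. If it is inner, then
$\sum_j\chi_{j,n}=Z_n(i,m)$. So
\[
\sum_{n\in\mathcal D}p_n\,\E\big[Z_n(i,m);\ (i,m)\text{ is inner and not slow}\big]
\le\Prob(T^i_{m-n_0}\le t).
\]
The sum of the right-hand side over $m\ge n_0$ is $\E\nu_i(t)+1$. It remains to sum
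over $i$.
\end{proof}

\begin{lemma}\label{lem:many}
For each $n\in\mathcal D$, along the chosen sequence of times,
\[
\liminf\frac{V_n(t)}{\theta Nt}\ge\frac{\theta h\,n\,r^-(n)}{64000}.
\]
\end{lemma}

\begin{proof}
Put $x=hn/2$. We remove four kinds of inner visits, and show that the mean number of
each kind is at most $(1/10+o(1))\theta Nt$.

\medskip\noindent{\bf (a) Slow visits.} We use the usual covering argument on the
line. Fix a customer. Each slow inner visit $m$ lies in a block
$\{m-n',\dots,m+n'-1\}$ of $2n'$ visits, all completed by time $t$, whose total
duration exceeds $an'$. Choose a minimal subfamily of these blocks with the same
union. It covers each visit at most twice, so the durations of its blocks add up to at
most $2t$. Hence the union contains at most $4t/a$ visits. For all customers together
this gives $4Mt/a=\theta Nt/10$.

\medskip\noindent{\bf (b) Visits with $T_m-T_{m-n}\le x$.} For such a visit, at least
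half of the customer's $n$ previous service times are at most $h$. Each service is
among the $n$ previous ones for at most $n$ visits. So the number of these visits is at
most twice the number of services of length at most $h$ that start by time $t$. By
(P1), its mean is at most $2F(h)(\E S(t)+N)\le(\E S(t)+N)/10$.

\medskip\noindent{\bf (c) Visits followed by many self-intersections.} Let
\[
W_m=\sum_{m',m''=m}^{m+n-1}\one\{Y_{m'}=Y_{m''}\},
\]
and remove the visit if $W_m>120n^2/r^-(n)$. By (P2), the Markov property and
\eqref{eq:green}, the conditional mean of $W_m$ given $T_m$ is at most $12n^2/r^-(n)$.
By Markov's inequality, the mean number of removed visits is at most
\[
\frac1{10}\sum_i\sum_{m\ge1}\Prob(T^i_m\le t)=\frac{\E S(t)}{10}.
\]

\medskip\noindent{\bf (d) Visits followed by many poor visits.} Call a visit that ends
at time $u$ at station $y$ \emph{poor} if $y$ completes fewer than $\theta x/20$
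services in $(u-x,u]$. Split the time axis into intervals $(jx,(j+1)x]$. In each of
them, only the first $\lfloor\theta x/20\rfloor$ completions at a given station can be
poor. So at most $\theta N(t+x)/20$ poor visits end by time $t$. Remove the inner visit
$m$ if more than half of the visits $m,\dots,m+n-1$ of the same customer are poor.
Counting as in (b), we remove at most $\theta N(t+x)/10$ visits.

\medskip
The mean number of inner visits that remain is at least $(3/5-o(1))\theta Nt$. Take
one of them, say $(i,m)$. By (d), at least $n/2$ of the visits $m,\dots,m+n-1$ are not
poor. By the Cauchy--Schwarz inequality and (c), the number of distinct stations among
these visits is at least
\[
\frac{(n/2)^2}{W_m}\ge\frac{r^-(n)}{480}.
\]
Let $y$ be one of these stations, and let $m'\in\{m,\dots,m+n-1\}$ be a visit to $y$
that is not poor. Then $y$ completes $c\ge\theta x/20$ services in
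$(T_{m'+1}-x,T_{m'+1}]$. By (b), this interval lies to the right of $T_{m-n}$. All of
the $c$ services, except possibly the first, start inside the interval, and so they are
$n$-visible. The service of the visit $m'$ itself is $n$-visible in any case. Thus $y$
contributes at least $\max(1,c-1)\ge c/2\ge\theta hn/80$ services, and
\[
Z_n(i,m)\ge\frac{\theta h\,n\,r^-(n)}{38400}.
\]
Multiplying by $3/5$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:upper}]
Divide the inequality of Lemma~\ref{lem:comp} by $\theta Nt$ and apply
Lemma~\ref{lem:many}. Then let $n_0\to\infty$. We get
\[
\sum_{n=1,2,4,\dots}p_n\,n\,r^-(n)\le\frac{64000}{\theta h}.
\]
By \eqref{eq:rprop}, we have $\sigma r^-(\sigma/a)\le4an\,r^-(n)$ if
$an<\sigma\le2an$, and $\sigma r^-(\sigma/a)\le2\sigma$ if $\sigma\le a$. Therefore
\[
\E[\sigma r^-(\sigma/a)]\le2+\frac{256000\,a}{\theta h},
\]
and it remains to substitute $a=40\rho/\theta$.
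\end{proof}

\subsection{A single big service time}

The second upper bound uses only the services that are long enough to stop the whole
network. A similar use of the largest service times gives the necessary condition for
fork-join networks in \cite{ZTX}.

\begin{proposition}\label{pr:single}
Let $H\ge\max_{k,l}\E_k\tau_l$. For every $x>0$ with $\Fb(x)>0$,
\[
\theta_+\le\frac1x\Big(\frac1{N\Fb(x)}+\rho H\Big).
\]
\end{proposition}

\begin{proof}
Split the services, taken in the order in which they start, into cycles. The first
part of a cycle runs up to and including the next service of length greater than $x$.
Suppose that this service starts at time $u$ at station $k$. The second part consists
of all further services that start before time $u+x$.

The number of services in the first part is geometric with mean $1/\Fb(x)$. No service
of the second part takes place at $k$, and no customer leaves $k$ before time $u+x$. So
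the number of services that a customer starts in the second part is at most the number
of steps in which its route reaches $k$ from its position at time $u$. The remaining
routes are Markov chains which, given these positions, are independent of the history
up to that time. Hence the mean number of services in a cycle is at most
$1/\Fb(x)+MH$.

Cycle number $j+1$ starts no earlier than time $jx$. Therefore
$\E S(t)\le(t/x+1)(1/\Fb(x)+MH)$.
\end{proof}

\section{Completion of the proofs, and examples}\label{sec:completion}

\subsection{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:main}}

Take $\lambda=\min(\rho,1/(4\Gamma^+))$. Since $r^+$ is non-decreasing,
$\kappa\le\lambda\Gamma^+\le1/4$. So Proposition~\ref{pr:lower} gives the first
inequality in \eqref{eq:main}. In particular, $\theta=\theta_+>0$.

By \eqref{eq:trivial}, $40\rho/\theta\ge1$. Then \eqref{eq:rprop} and
Proposition~\ref{pr:upper} give
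\[
\Gamma^-\le\frac{40\rho}\theta\Big(2+\frac{C_1\rho}{h\theta^2}\Big).
\]
We have $\theta^2\le\rho$ by \eqref{eq:trivial}, and $h\le20/19$ because $\E\sigma=1$.
So the term $2$ is at most $3\rho/(h\theta^2)$, and the last inequality in
\eqref{eq:main} follows. Along a homogeneous sequence $\Gamma^+\asymp\Gamma^-$, which
gives the remaining claims of Theorem~\ref{th:main}.

By \eqref{eq:rprop}, $\Gamma^+\le1+\E\sigma^2$, and this proves part (i) of the
corollary. By Lemma~\ref{lem:app}, we have $\Gamma^\pm\asymp\E[\sigma\min(N,v(\sigma))]$
on tori and on expanders, with the function $v$ given there. As $N\to\infty$, this
expectation increases to $\E[\sigma v(\sigma)]$. Parts (ii) and (iii) follow. \qed

\subsection{Proof of Theorem \ref{th:rv}}

Let $x=b(NH)$. We use the following standard facts about regular variation
\cite[Chapter 1]{BGT}. The function $b$ is regularly varying with index $1/\alpha$, and
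$y\Fb(b(y))\to1$ as $y\to\infty$. Since $1<\alpha<1+\beta$, Karamata's theorem gives
\begin{equation}\label{eq:karamata}
\E\big[\sigma\min\big(1,(\sigma/x)^\beta\big)\big]=O\big(x\Fb(x)\big),
\qquad x\to\infty .
\end{equation}

As $NH\Fb(x)\to1$, Proposition~\ref{pr:single} gives $\theta_+\le(1+\rho+o(1))H/x$.

For the lower bound, take $z=1$ in \eqref{eq:growth}. This gives $H^{1+\beta}\le ANH$.
Since $1/\alpha>1/(1+\beta)$, it follows that $H/x\to0$. By \eqref{eq:rprop} and
\eqref{eq:growth},
\[
r^+(z)\le2+N\min\big(1,A(z/H)^\beta\big)\quad\text{for all }z\ge0 .
\]
Let $\lambda=\varepsilon H/x$ with $0<\varepsilon\le1$. Then \eqref{eq:karamata} shows
that the quantity in \eqref{eq:kappa} satisfies
\[
\kappa\le2\lambda+C_2\lambda N\,\E\big[\sigma\min\big(1,(\sigma/x)^\beta\big)\big]
\le2\lambda+C_3\varepsilon,
\]
where $C_2$ and $C_3$ depend on neither $N$ nor $\varepsilon$. Fix $\varepsilon$ with
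$C_3\varepsilon\le1/8$. Then $\kappa\le1/4$ for all large $N$, and
Proposition~\ref{pr:lower} gives $\theta_-\ge\varepsilon\rho H/((4\rho+6)x)$. \qed

\subsection{Examples}\label{sec:examples}

Let $\Fb(x)\sim cx^{-\alpha}$, so that $b(y)\asymp y^{1/\alpha}$. In each example we
take $H$ from Lemma~\ref{lem:app}. Since $r^+\le N$, it is enough to check
\eqref{eq:growth} for $1\le z\le H$.

\begin{example}[Ring]
Here $H\asymp N^2$ and $r^+(z)=O(\sqrt z)$ for $z\ge1$. So \eqref{eq:growth} holds with
$\beta=1/2$, and
\[
\theta_\pm\asymp N^{2-3/\alpha}\quad\text{for }1<\alpha<3/2 .
\]
For $3/2<\alpha\le2$ the throughput stays bounded away from zero, although the service
time has an infinite variance.
\end{example}

\begin{example}[Two-dimensional torus]
Here $H\asymp N\log N$. For any $\beta\in(0,1)$ and $1\le z\le H$,
\[
r^+(z)=O\Big(\frac z{\log(e+z)}\Big)=O\Big(z^\beta\frac{H^{1-\beta}}{\log(e+H)}\Big)
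=O\big(N(z/H)^\beta\big).
\]
Hence $\theta_\pm\asymp N^{1-2/\alpha}(\log N)^{1-1/\alpha}$ for $1<\alpha<2$.
\end{example}

\begin{example}[Tori with $d\ge3$, expanders and complete graphs]
Here $H\asymp N$, and \eqref{eq:growth} holds with $\beta=1$. Hence
$\theta_\pm\asymp N^{1-2/\alpha}$ for $1<\alpha<2$.
\end{example}

\section{Possible extensions}\label{sec:further}

For a general service time distribution we have proved the criterion, but not the
exact order of the throughput. It is natural to expect that, for homogeneous networks
with $\rho\ge1$, the largest $\lambda$ satisfying \eqref{eq:kappa} always gives this
order. In the setting of Theorem~\ref{th:rv} it does. The loss in
Proposition~\ref{pr:upper} comes from part (b) of the proof of Lemma~\ref{lem:many}.
There the duration of $n$ visits is bounded below by a multiple of $n$, while its mean
is of order $n\rho/\theta$. We also have not found the constant in
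Theorem~\ref{th:rv}.

The symmetry of $P$ is essential in our proof of Proposition~\ref{pr:lower}. The
directed ring is governed by last-passage percolation, and the example in \cite{GGN}
suggests that a finite variance is not sufficient there. We do not know the criterion
for general doubly stochastic routing.

\appendix

\section{Return probabilities and hitting times}

The estimates below are standard; for hitting times see e.g.\
\cite[Chapter 10]{LevinPeres}. The constants may depend on the dimension of the torus
or on the spectral gap of the expanders.

\begin{lemma}\label{lem:app}
On tori and on expanders we have $r^\pm(z)\asymp\min(N,v(z))$ uniformly in $z\ge0$,
and $\max_{k,l}\E_k\tau_l=O(H_0)$, where
\[
\begin{array}{lll}
v(z)=\sqrt{1+z}, & H_0=N^2 & \text{on the torus with }d=1,\\[2pt]
v(z)=(1+z)/\log(e+z),\quad & H_0=N\log N\quad & \text{on the torus with }d=2,\\[2pt]
v(z)=1+z, & H_0=N & \text{on the torus with $d\ge3$ and on expanders}.
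\end{array}
\]
\end{lemma}

\begin{proof}
The function $f(k)=N(G(l,l)-G(k,l))$ vanishes at $l$ and satisfies $(Lf)(k)=1$ for
$k\ne l$. So it equals $\E_k\tau_l$. Since $G$ is positive semi-definite, it follows
that $\E_k\tau_l\le2N\max_yG(y,y)$.

Suppose that the positive eigenvalues of $L$ are at least $g$. Then $G(y,y)\le1/g$ and
$U_z(k,k)\le1/N+1/(1+gz)$. Together with \eqref{eq:rprop}, this settles the case of
expanders.

On the torus with side $q$, the eigenvalues of $L$ are
\[
\omega_j=\frac1d\sum_{i=1}^d\Big(1-\cos\frac{2\pi j_i}q\Big)\asymp\frac{|j|^2}{q^2},
\qquad j\in\mathbb Z^d\cap(-q/2,q/2]^d .
\]
Hence $NG(y,y)=\sum_{j\ne0}1/\omega_j\asymp q^2\sum_{j\ne0}|j|^{-2}\asymp H_0$.
Comparing the sum over each coordinate with a Gaussian integral, we also get
\[
e^{-sL}(k,k)=\frac1N\sum_je^{-s\omega_j}\asymp\frac1N+(1+s)^{-d/2}.
\]
Finally, $U_z=\int_0^\infty e^{-u}e^{-zuL}\,du$, and therefore
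\[
U_z(k,k)\asymp\frac1N+\int_0^\infty\frac{e^{-u}\,du}{(1+zu)^{d/2}}
\asymp\frac1N+\frac1{v(z)} .\qedhere
\]
\end{proof}

\end{document}
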